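# Optimal balance of information and dissipation over all sensors of a partially observed signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor that sees a hidden network only through a noisy signal must dissipate energy to learn about it. This balance has been optimized within fixed readout architectures. We optimize it over all Markovian sensors, of any size and nonlinearity. For a hidden Gaussian network of any dimension, we bound the stored information in terms of the entropy production, with or without feedback. For fast signals the bound gives the exact Pareto front: the best sensor performs like a Kalman filter that keeps a universal, closed-form fraction of the signal-to-noise ratio. The front is reached by a readout that responds only to large fluctuations. Every linear network dissipates at least $\pi/2$ times more for the same information, and this factor diverges at small budgets, so that the threshold for harvesting information disappears. For slow signals and a single hidden variable, a linear readout is instead optimal over an explicit range of budgets.

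---

Cells seldom have direct access to the variables that matter to them. They read a noisy intermediate, such as the activity of a receptor, and spend free energy to average it in a downstream network [1–3]. What they learn for a given expenditure depends on how this network is wired. A design principle for sensing should therefore say which wiring is best, and how well it performs.

Nicoletti and Busiello [4] cast the sensing of a hidden Gaussian process as a Pareto problem between information and dissipation. Nicoletti, Di Terlizzi, and Busiello [5] made this problem operational, using the information between readout and signal as a proxy and estimating dissipation from the traffic [6]. They tuned one coupling of a one-species readout and found a critical strategy below which no information is harvested. Whether another architecture would do better was left open. Other limits concern specific networks [2,3] or the estimation of a constant concentration [7]. Bounds that hold for all sensors constrain the learning rate [8–10], which can behave quite differently from the stored information [11], or the information on a signal that the sensor reads directly [12]. To our knowledge, the front for a hidden process over all sensors has not been determined.

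In this work, we determine it for the signaling model of Ref. [5], in two opposite regimes. We optimize the information on the hidden process itself, and we let the whole sensor vary. All proofs are given in the End Matter.

We consider hidden fluctuations $\boldsymbol\eta\in\mathbb R^n$ that drive a signal $z$,

$$
\dot{\boldsymbol\eta}=W\boldsymbol\eta+\sqrt{2D_\eta}\,\boldsymbol\xi_\eta,\qquad
\dot z=\boldsymbol\sigma\cdot\boldsymbol\eta+h(z,x)+\sqrt{2D_z}\,\xi_z .
\tag{1}
$$

Here $W$ is stable, $D_\eta$ is positive definite, and $\boldsymbol\sigma\neq0$. The sensor state $x$ may contain any number of diffusing coordinates and a finite set of discrete states. Its drifts, diffusion matrix, and jump rates may depend on $x$ and $z$, but not on $\boldsymbol\eta$. Its noise is independent of $\boldsymbol\xi_\eta$ and $\xi_z$, and we require only the regularity conditions listed in the End Matter. Without feedback, $h=-z/\tau_z$. The model of Ref. [5] is the special case of one species with drift $-x/\tau_x+ar\tanh(z/r)$, and $h=-z/\tau_z+\alpha ax$.

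We write $I_{x\eta}$ for the steady-state mutual information between $x(t)$ and $\boldsymbol\eta(t)$, and $\dot S$ for the entropy production rate. As in Ref. [5], the cost of sensing is $\dot S_a=\dot S-\dot S_0$, where $\dot S_0$ is the value without the sensor. Let $V_z$ be the variance of the unperturbed signal and $\theta=D_z/V_z$ its initial decorrelation rate. A budget $q$ means $\dot S_a\le q\,\theta$, so $q$ is the dissipation allowed per correlation time of the signal.

Our benchmark is an ideal observer who sees $\boldsymbol\sigma\cdot\boldsymbol\eta$ in white noise of intensity $2D_z/\Psi$. Its error covariance $\Sigma$ is the positive solution of the Kalman–Bucy equation [13], and its information is $\mathcal I$:

$$
W\Sigma+\Sigma W^T+2D_\eta=\frac{\Psi}{2D_z}\Sigma\boldsymbol\sigma\boldsymbol\sigma^T\Sigma,\qquad
\mathcal I(\Psi,W)=\frac12\log\frac{\det\Sigma_\eta}{\det\Sigma}.
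\tag{2}
$$

Here $\Sigma_\eta$ always denotes the true covariance of $\boldsymbol\eta$. We call $\Psi$ the *yield*. The value $\Psi=1$ corresponds to knowing the whole past of $z$.

Our first result holds for every sensor, every feedback $h$, and all timescales. Let $\chi(z)$ be any bounded function with a bounded continuous derivative, and let $\|\chi\|=\sup|\chi|$. Then

$$
I_{x\eta}\le\mathcal I(\Psi_\chi,W_\chi),
\tag{3}
$$

where

$$
\Psi_\chi=\langle(1-\chi')^2\rangle+\frac{\|\chi\|^2\dot S}{D_z},\qquad
W_\chi=W+\frac{W\langle\boldsymbol\eta\chi\rangle\boldsymbol\sigma^T}{D_z}.
\tag{4}
$$

The yield is thus limited by the histogram of $z$ and by the entropy production, whatever the size of the sensor. The correction to $W$ accounts for what the instantaneous signal already reveals. The proof combines a Riccati inequality for the Fisher information, in the spirit of Bobrovsky and Zakai [14], with the Cauchy–Schwarz argument behind thermodynamic uncertainty relations [15,16]. The link between the two is an exact identity that ties the gain of Fisher information to the probability currents.

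We first apply Eq. (3) to fast signals, taking $\tau_z\to0$ at fixed $W$, $D_\eta$, $\boldsymbol\sigma$, and $D_z$. This is the regime of time averaging [1], in which single values of $z$ are uninformative but its history is not. Our main result is that, over all sensors without feedback and for every $q>0$,

$$
\lim_{\tau_z\to0}\ \sup_{\dot S_a\le q\theta}I_{x\eta}=\mathcal I\big(\Psi(q),W\big).
\tag{5}
$$

The function $\Psi(q)$ does not depend on the hidden network. With $\varphi$ the standard normal density, it is given in terms of a parameter $\ell>0$ by

$$
\Psi=\int_{|u|>\ell}u^2\varphi(u)\,du,\qquad
q=\frac{2\varphi(\ell)}{L},\qquad
L=\int_0^\ell\Big(1-e^{(u^2-\ell^2)/2}\Big)du .
\tag{6}
$$

The same front bounds every feedback scheme that increases no tail probability of $|z|$.

The parameter $\ell$ is a detection threshold. Writing $u=z/\sqrt{D_z\tau_z}$ and $\Theta$ for the step function, the front is reached by the readout

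$$
\dot x_0=-kx_0+\frac{z}{\tau_z}\,\Theta(|u|-\ell)+\sqrt{2D_zL\,|u|\,\Theta(|u|-\ell)}\;\xi_0 ,
\tag{7}
$$

followed by $n$ linear species that read $x_0$. The step is smoothed and a weak background noise is added, and both are removed after the limit $\tau_z\to0$. For $n=1$, the species $x_0$ suffices by itself.

This design is the opposite of the saturating coupling of Ref. [5]. It ignores small fluctuations and responds linearly to large ones, with a noise intensity proportional to the production rate, as for shot noise. Acting only on extreme observations is known to be optimal when memory [17] or communication [18] is limited. Here the scarce resource is free energy, and Eq. (6) fixes the threshold exactly.

We can now compare with linear networks, namely those with linear drifts, constant noise, and any number of species. Their exact front is Eq. (5) with $\Psi(q)$ replaced by

$$
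\Psi_{\rm lin}(q)=\frac{q}{1+q}.
\tag{8}
$$

If the optimal sensor gathers some information with budget $q$, the best linear network needs a budget $q_{\rm lin}$ with

$$
\frac{q_{\rm lin}}{q}\ge\frac\pi2\quad\text{for all }q,\qquad
\frac{q_{\rm lin}}{q}\sim2\log\frac1q\quad\text{as }q\to0 .
\tag{9}
$$

The constant $\pi/2$ is approached as $q\to\infty$. For example, $\ell=2$ gives $q\approx0.079$ and $\Psi\approx0.26$. This readout is active less than $5\%$ of the time, and a linear network must dissipate about $4.5$ times more to match it. Linear sensing is therefore suboptimal even though the signal is Gaussian.

This changes the optimal strategy qualitatively. For one hidden variable, with $W=-\gamma$, Eq. (2) gives

$$
\mathcal I=\frac12\log\frac{1+\kappa}{2},\qquad
\kappa=\sqrt{1+\Lambda\Psi},\qquad
\Lambda=\frac{\sigma^2D_\eta}{\gamma^2D_z},
\tag{10}
$$

and the optimal decay rate in Eq. (7) is $k=\gamma\kappa$. Following Refs. [4,5], we maximize $\mathcal L=\lambda I_{x\eta}-(1-\lambda)q$ for a strategy $0<\lambda<1$, now on the limiting fronts. Both fronts are concave. The linear one has slope $\Lambda/8$ at the origin, so linear networks harvest nothing below $\lambda_c=8/(8+\Lambda)$. This is a transition of the kind found in Ref. [5].

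The optimal front, instead, has $d\Psi/dq=L^2$, which diverges at the origin. Every $\lambda>0$ then harvests information, with a threshold $\ell$ given by the unique root of

$$
\lambda\Lambda L^2=4(1-\lambda)\,\kappa(1+\kappa).
\tag{11}
$$

As $\lambda\to0$, the budget vanishes smoothly, with $\log q\sim-4/(\lambda\Lambda)$. For fast signals, the sharp transition is thus a property of the architecture.

Moreover, this optimum can be found from the autocorrelation $C_{zz}(t)$ of the signal alone. Indeed, $V_z=C_{zz}(0)$, $D_z=-\dot C_{zz}(0^+)$, and $\gamma$ is the decay rate of the slow tail. The spectrum at zero frequency gives $1+\Lambda=D_zV_z^{-2}\int_0^\infty C_{zz}\,dt+O(\tau_z)$. The sensor can therefore optimize the hidden information itself from observed trajectories, with no proxy.

Finally, we consider slow signals, for which no limit is needed. Take $n=1$ and no feedback, and let $\rho$ be the correlation coefficient of $\eta$ and $z$. If $\theta\le\gamma$ and $(1-\rho^2)(\gamma-\theta)\,q\le\gamma+\theta$, then over all sensors

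$$
\sup_{\dot S_a\le q\theta}I_{x\eta}=\frac12\log\frac{1+q}{1+(1-\rho^2)q}.
\tag{12}
$$

This front is approached by the linear readout of Ref. [5] as $\tau_x\to0$. In this range, neither memory nor nonlinearity pays for its cost. With the other parameters as in Fig. 2 of Ref. [5], the condition $\theta\le\gamma$ reads $\sigma^2\ge8/3$.

Overall, we have replaced the tuning of a given readout with an optimization over all sensors. The best design depends on the speed of the signal: a slow signal should be copied, whereas a fast one should be thresholded and then averaged. Between these two regimes we have only the bound in Eq. (3). We have also left aside finite observation windows, the cost of adaptation, and costs other than entropy production, such as copy numbers. Feedback that broadens the signal obeys Eq. (3) but may exceed Eq. (5), and its optimal use remains open.

### References

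[1] H. C. Berg and E. M. Purcell, Biophys. J. **20**, 193 (1977).
[2] C. C. Govern and P. R. ten Wolde, Proc. Natl. Acad. Sci. U.S.A. **111**, 17486 (2014).
[3] G. Malaguti and P. R. ten Wolde, eLife **10**, e62574 (2021).
[4] G. Nicoletti and D. M. Busiello, Phys. Rev. Lett. **133**, 158401 (2024).
[5] G. Nicoletti, I. Di Terlizzi, and D. M. Busiello, arXiv:2512.04877 (2025).
[6] I. Di Terlizzi, Phys. Rev. Lett. **135**, 237101 (2025).
[7] S. E. Harvey, S. Lahiri, and S. Ganguli, Phys. Rev. E **108**, 014403 (2023).
[8] S. Still, D. A. Sivak, A. J. Bell, and G. E. Crooks, Phys. Rev. Lett. **109**, 120604 (2012).
[9] A. C. Barato, D. Hartich, and U. Seifert, New J. Phys. **16**, 103024 (2014).
[10] J. M. Horowitz and M. Esposito, Phys. Rev. X **4**, 031015 (2014).
[11] R. A. Brittain, N. S. Jones, and T. E. Ouldridge, J. Stat. Mech. (2017) 063502.
[12] S. G. Das, M. Rao, and G. Iyengar, Phys. Rev. E **95**, 062410 (2017).
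[13] R. E. Kalman and R. S. Bucy, J. Basic Eng. **83**, 95 (1961).
[14] B. Z. Bobrovsky and M. Zakai, IEEE Trans. Inf. Theory **22**, 45 (1976).
[15] A. C. Barato and U. Seifert, Phys. Rev. Lett. **114**, 158101 (2015).
[16] A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. U.S.A. **117**, 6430 (2020).
[17] M. E. Hellman and T. M. Cover, Ann. Math. Stat. **41**, 765 (1970).
[18] C. Rago, P. Willett, and Y. Bar-Shalom, IEEE Trans. Aerosp. Electron. Syst. **32**, 554 (1996).
[19] A. J. Stam, Inf. Control **2**, 101 (1959).
[20] R. S. Liptser and A. N. Shiryaev, *Statistics of Random Processes II* (Springer, 2001).
[21] G. A. Pavliotis and A. M. Stuart, *Multiscale Methods* (Springer, 2008).

---

## End Matter

*Sensors and entropy production* – We assume smooth coefficients, positive-definite diffusion matrices, and drifts and noise amplitudes that grow at most linearly. The steady state is ergodic, with a smooth positive density $p$ and finite $\dot S$. All variables are even under time reversal.

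Let $\mathsf G$ be the generator and $v=(v_\eta,v_z,v_x)$ the probability current divided by $p$. Then $\dot S=\dot S_\eta+\dot S_z+\dot S_x$, with $\dot S_i=\langle v_i\cdot D_i^{-1}v_i\rangle$. We set $\Gamma_i(s)=\nabla_is\cdot D_i\nabla_is$ and $\Gamma=\sum_i\Gamma_i$. Stationarity gives $\langle v\cdot\nabla s\rangle=0$ and $\langle s\,\mathsf Gs\rangle=-\langle\Gamma(s)\rangle$.

Jumps are included as follows. For each pair of discrete states, let $j_\pm$ be the two probability fluxes and $\Delta s$ the change of $s$ along $j_+$. After integration over the continuous coordinates, the pair contributes:

- $(j_+-j_-)\log(j_+/j_-)$ to $\dot S_x$;
- $\frac12(j_++j_-)(\Delta s)^2$ to $\langle\Gamma_x(s)\rangle$;
- $\chi\,(j_+-j_-)\Delta s$ to $\langle\chi v_x\cdot\nabla_xs\rangle$.

For any constant $b$, completing the square gives

$$
\big\langle b\chi v_x\cdot\nabla_xs-\Gamma_x(s)\big\rangle\le\tfrac14b^2\|\chi\|^2\dot S_x .
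\tag{13}
$$

For jumps, this uses $(j_+-j_-)\log(j_+/j_-)\ge2(j_+-j_-)^2/(j_++j_-)$.

Two further facts will be needed. First, the marginal of $z$ carries no stationary current, so $\langle g(z)v_z\rangle=0$ for bounded $g$. Second, for a diffusion with drift $A$ in which each $D_i$ is independent of its own coordinates,

$$
\dot S=\langle A\cdot D^{-1}A+\nabla\cdot A\rangle .
\tag{14}
$$

*Proof of the general bound* – Let $J=\langle\nabla_\eta\log p\,(\nabla_\eta\log p)^T\rangle$. Fix a vector $\boldsymbol e$, and set

$$
s=\boldsymbol e\cdot\nabla_\eta\log p,\qquad
b=\frac{\boldsymbol\sigma\cdot\boldsymbol e}{D_z},\qquad
U=\partial_zs-b .
$$

Only the drifts of $\boldsymbol\eta$ and $z$ depend on $\boldsymbol\eta$. Differentiating $\mathsf G^\dagger p=0$ along $\boldsymbol e$ therefore gives $\mathsf G^\dagger(ps)=W\boldsymbol e\cdot\nabla_\eta p+bD_z\partial_zp$. Multiplying by $s$ and integrating, we find $\langle\Gamma(s)\rangle+\boldsymbol e^TJW\boldsymbol e=bD_z\langle\partial_zs\rangle$, that is,

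$$
\langle\Gamma_\eta(s)\rangle+\boldsymbol e^TJW\boldsymbol e=-\big\langle bD_zU+D_zU^2+\Gamma_x(s)\big\rangle .
\tag{15}
$$

The key identity comes from $\langle v\cdot\nabla(\chi s)\rangle=0$. Since $v_z=\boldsymbol\sigma\cdot\boldsymbol\eta+h-D_z\partial_z\log p$, we have $\boldsymbol e\cdot\nabla_\eta v_z=-D_zU$. Integration by parts in $\boldsymbol\eta$ then gives $\langle\chi'v_zs\rangle=D_z\langle\chi'U\rangle$. Using also $\langle\chi v_z\rangle=0$, we obtain

$$
\big\langle(D_z\chi'+\chi v_z)U+\chi v_x\cdot\nabla_xs+\chi v_\eta\cdot\nabla_\eta s\big\rangle=0 .
\tag{16}
$$

Write $\nabla_\eta s=-J\boldsymbol e+\boldsymbol r$, where $\langle\boldsymbol r\rangle=0$, and note that $\langle\chi v_\eta\rangle=W\langle\boldsymbol\eta\chi\rangle$. Adding $b$ times Eq. (16) to the right-hand side of Eq. (15) yields

$$
\begin{aligned}
\boldsymbol e^T(JD_\eta J+JW_\chi)\boldsymbol e={}&\big\langle b[\chi v_z-D_z(1-\chi')]U-D_zU^2\big\rangle\\
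&+\big\langle b\chi v_x\cdot\nabla_xs-\Gamma_x(s)\big\rangle
+\big\langle b\chi v_\eta\cdot\boldsymbol r-\boldsymbol r\cdot D_\eta\boldsymbol r\big\rangle .
\end{aligned}
\tag{17}
$$

We complete the square in each average. The cross term $\langle\chi(1-\chi')v_z\rangle$ vanishes, so the first average is at most $\frac14b^2[D_z\langle(1-\chi')^2\rangle+\|\chi\|^2\dot S_z]$. The second is bounded by Eq. (13), and the third by $\frac14b^2\|\chi\|^2\dot S_\eta$. Since $\boldsymbol e$ is arbitrary,

$$
2JD_\eta J+JW_\chi+W_\chi^TJ\le\frac{\Psi_\chi}{2D_z}\boldsymbol\sigma\boldsymbol\sigma^T .
\tag{18}
$$

Let $\Sigma$ solve Eq. (2) with $\Psi_\chi$ and $W_\chi$. We have $\Psi_\chi>0$, and $(W_\chi,\boldsymbol\sigma^T)$ is detectable because $W_\chi$ differs from the stable matrix $W$ by a column vector times $\boldsymbol\sigma^T$. Standard Riccati theory then gives a unique positive solution, smooth in the parameters.

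The matrix $\Sigma^{-1}$ satisfies Eq. (18) with equality. Set $E=J-\Sigma^{-1}$ and $B=W_\chi+2D_\eta\Sigma^{-1}$. Subtraction gives $EB+B^TE\le-2ED_\eta E\le0$. Equation (2) gives $B\Sigma+\Sigma B^T\ge2D_\eta>0$, so $-B$ is stable. Therefore

$$
E=\int_0^\infty e^{-B^Tt}(EB+B^TE)\,e^{-Bt}\,dt\le0 .
$$

Stam's inequality [19] states that a density with Fisher matrix $J$ has entropy at least $\frac12\log\det(2\pi eJ^{-1})$. We apply it to $p(\boldsymbol\eta|x,z)$ and use the concavity of $\log\det$. This gives

$$
I_{x\eta}\le I(x,z;\boldsymbol\eta)\le\tfrac12\log\det(\Sigma_\eta J)\le\mathcal I(\Psi_\chi,W_\chi),
$$

which is Eq. (3).

It remains to exclude boundary terms. Start the process with stationary $\boldsymbol\eta$ and fixed $(x,z)$. Given the history of $(x,z)$, the law of $\boldsymbol\eta(t)$ is Gaussian with the Kalman–Bucy covariance [20], which is bounded below. Convexity and lower semicontinuity of the Fisher information then give $J<\infty$ in the steady state.

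Now insert $\zeta_R^2$ in the integrals above, where $\zeta_R$ is a smooth cutoff at radius $R$ in the continuous coordinates. The extra terms are multiples of $\langle s^2\mathsf G\zeta_R^2\rangle$, $\langle s\,\partial_z\zeta_R^2\rangle$, and $\langle\chi s\,v\cdot\nabla\zeta_R^2\rangle$. By linear growth, $\mathsf G\zeta_R^2$ and $\Gamma(\zeta_R)$ are uniformly bounded and tend to zero pointwise. The extra terms thus vanish as $R\to\infty$, because $J$ and $\dot S$ are finite. The truncated form of Eq. (15) also shows that $\langle\Gamma(s)\rangle<\infty$.

*The yield and the fast-signal bound* – Let $\langle\cdot\rangle_\varphi$ denote the average over a standard normal $u$. Define

$$
P_\ell=\min\{1,e^{(u^2-\ell^2)/2}\},\qquad
\chi_\ell(u)=\int_0^u(1-P_\ell),\qquad
F_\ell=uP_\ell-P_\ell'=u\,\Theta(|u|-\ell).
$$

Gaussian integration by parts gives $\langle P_\ell\chi'\rangle_\varphi=\langle F_\ell\chi\rangle_\varphi$. Taking $\chi=u$ shows that $\langle P_\ell\rangle_\varphi=\Psi$. We also have $\|\chi_\ell\|=L$ and $\langle|F_\ell|\rangle_\varphi=2\varphi(\ell)=qL$. Taking $\chi=\chi_\ell$, which equals $L\,\mathrm{sgn}\,u$ for $|u|>\ell$, then gives

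$$
\langle P_\ell^2\rangle_\varphi+qL^2=\Psi .
\tag{19}
$$

Since $dL/d\ell=\ell(\ell-L)>0$, each $q>0$ corresponds to exactly one $\ell$. Differentiating Eq. (6) gives $d\Psi/dq=L^2$, so $\Psi(q)$ is increasing and concave.

Without feedback, $(\boldsymbol\eta,z)$ is Gaussian, with

$$
\boldsymbol C=\langle\boldsymbol\eta z\rangle=(\tau_z^{-1}-W)^{-1}\Sigma_\eta\boldsymbol\sigma=O(\tau_z),\qquad
V_z=\tau_z(D_z+\boldsymbol\sigma\cdot\boldsymbol C).
$$

Equation (14) gives

$$
\dot S_0=\mathrm{Tr}\,(D_\eta^{-1}W\Sigma_\eta W^T+W)+\frac{\boldsymbol\sigma\cdot(\Sigma_\eta\boldsymbol\sigma-\boldsymbol C/\tau_z)}{D_z}=O(1).
$$

We choose $\chi(z)=\sqrt{V_z}\,\chi_\ell(z/\sqrt{V_z})$. By Eq. (19), $\Psi_\chi\le\Psi(q)+O(\tau_z)$. Also $\langle\boldsymbol\eta\chi\rangle=\boldsymbol C\langle\chi'\rangle$, so $W_\chi=W+O(\tau_z)$. Since $\mathcal I$ increases with the yield,

$$
I_{x\eta}\le\mathcal I(\Psi(q),W)+O(\tau_z),
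$$

uniformly over sensors. This is the upper bound in Eq. (5).

With feedback, we keep the same $\chi$. Because $(1-\chi')^2$ increases with $|z|$, the bound on $\Psi_\chi$ persists if no tail probability of $|z|$ grows. Because $\|\chi\|=O(\sqrt{\tau_z})$, we still have $W_\chi\to W$.

*A readout that reaches the front* – Set $\epsilon=\sqrt{D_z\tau_z}$ and $u=z/\epsilon$. Take a smooth $P(u)\in[0,1]$ that equals one outside a compact set, and let $F=uP-P'$. Take a smooth $\mathcal D(u)$ that is bounded away from zero and grows at most linearly. For $k>0$ and $\delta>0$, consider the sensor $x=(x_0,\boldsymbol y)$ with

$$
\dot x_0=-kx_0+\frac{\epsilon}{\tau_z}F(u)+\sqrt{2D_z\mathcal D(u)}\,\xi_0,\qquad
\dot{\boldsymbol y}=M\boldsymbol y+(M+k)\boldsymbol Kx_0+\sqrt{2\delta}\,\boldsymbol\xi_y .
\tag{20}
$$

The vector $\boldsymbol K$ and the stable matrix $M$ are specified below, and do not depend on $\tau_z$. This sensor satisfies our regularity conditions.

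We remove the fast term with a corrector, as in homogenization theory [21]. Let $\Phi(z)=\int_0^zP(z'/\epsilon)\,dz'$, so that $|\Phi|\le|z|$. By Itô's formula, $\tilde x=x_0+\Phi$ obeys exactly

$$
\dot{\tilde x}=-k\tilde x+k\Phi+P\,\boldsymbol\sigma\cdot\boldsymbol\eta+\sqrt{2D_z}\,\big(P\xi_z+\sqrt{\mathcal D}\,\xi_0\big).
\tag{21}
$$

The pair $(\tilde x,\boldsymbol y)$ is a stable linear filter of its inputs, and three things happen as $\tau_z\to0$.

1. $\Phi$ vanishes in mean square.
2. The autocorrelation of $(P-\langle P\rangle_\varphi)\,\boldsymbol\sigma\cdot\boldsymbol\eta$ stays bounded and vanishes at every nonzero lag. Indeed, the Gaussian variables $u(t)$ and $u(t')$ become independent of each other and of $\boldsymbol\eta$. By dominated convergence, the filtered contribution of this term vanishes in mean square.
3. The noise in Eq. (21) is a martingale increment, uncorrelated with the path of $\boldsymbol\eta$. Its mean intensity tends to $2D_z\langle P^2+\mathcal D\rangle_\varphi$.

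The covariance of $(\boldsymbol\eta,x_0,\boldsymbol y)$ therefore converges to that of the linear system in which $\dot x_0=-kx_0+O(t)$, with input

$$
O(t)=\langle P\rangle_\varphi\,\boldsymbol\sigma\cdot\boldsymbol\eta+\sqrt{2D_z\langle P^2+\mathcal D\rangle_\varphi}\;\xi .
$$

This input is an observation of yield $\tilde\Psi=\langle P\rangle_\varphi^2/\langle P^2+\mathcal D\rangle_\varphi$.

Let $\boldsymbol K$ be its Kalman gain, and let $M=W-\langle P\rangle_\varphi\boldsymbol K\boldsymbol\sigma^T$, which is stable. In the limiting system, $\hat{\boldsymbol\eta}=\boldsymbol y+\boldsymbol Kx_0$ obeys

$$
\dot{\hat{\boldsymbol\eta}}=M\hat{\boldsymbol\eta}+\boldsymbol K\,O(t)+\sqrt{2\delta}\,\boldsymbol\xi_y .
$$

This is the Kalman–Bucy filter with a small added noise, so its error covariance is $\Sigma+O(\delta)$. Since Gaussians maximize entropy at fixed covariance, for every $\tau_z$ we have

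$$
I_{x\eta}\ge\frac12\log\frac{\det\Sigma_\eta}{\det\mathrm{Cov}(\boldsymbol\eta-\hat{\boldsymbol\eta})}.
$$

Hence $\liminf_{\tau_z\to0}I_{x\eta}\ge\mathcal I(\tilde\Psi,W)-O(\delta)$.

The cost follows from Eq. (14):

$$
\dot S_a=\Big\langle\frac{(\epsilon F/\tau_z-kx_0)^2}{D_z\mathcal D}\Big\rangle-k
+\frac{\langle|M\boldsymbol y+(M+k)\boldsymbol Kx_0|^2\rangle}{\delta}+\mathrm{Tr}\,M .
$$

The second moments stay bounded and $\theta\tau_z\to1$, so $\dot S_a/\theta\to\langle F^2/\mathcal D\rangle_\varphi$. The downstream species add nothing to this limit.

Finally, let $P$ be a mollification of $P_\ell$, and take $\mathcal D=L\sqrt{F^2+\delta^2}$. As the mollification is removed and $\delta\to0$, Eq. (19) gives

$$
\Big\langle\frac{F^2}{\mathcal D}\Big\rangle_\varphi\to\frac{\langle|F_\ell|\rangle_\varphi}{L}=q,\qquad
\tilde\Psi\to\frac{\Psi^2}{\langle P_\ell^2\rangle_\varphi+qL^2}=\Psi .
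$$

Applying this to budgets just below $q$ and using continuity completes the proof of Eq. (5). For $n=1$, the choice $k=-M$ decouples $y$, which can then be dropped. In the limit, this choice is $k=\gamma\kappa$.

*Linear networks* – For a linear network, $p$ is Gaussian. Then $U$ and $\nabla_xs$ are constant and $\boldsymbol r=0$. We use Eq. (17) with $\chi=\beta z$, and take the averages before completing the squares. We have $\langle zv_z\rangle=0$ and, by Cauchy–Schwarz, $\langle zv_x\rangle\cdot D_x^{-1}\langle zv_x\rangle\le V_z\dot S_x$. Equation (18) thus holds with $\Psi_\chi$ replaced by $(1-\beta)^2+\beta^2\dot S/\theta$.

The choice $\beta=1/(1+q)$ bounds the yield by $q/(1+q)+O(\tau_z)$. This value is reached by Eq. (20) with $P=1$ and $\mathcal D=1/q$, which proves Eq. (8).

Since $\mathcal I$ increases strictly with the yield, $q_{\rm lin}=\Psi/(1-\Psi)$. Let $\beta=\langle\chi_\ell'\rangle_\varphi=\langle u\chi_\ell\rangle_\varphi$, so that $\beta\le L\sqrt{2/\pi}$. Equation (19) then gives

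$$
\Psi\ge(1-\beta)^2+\frac\pi2q\beta^2\ge\frac{q}{q+2/\pi},
$$

which is the inequality in Eq. (9). As $\ell\to\infty$, we have $L\sim\ell$ and $\Psi/q\sim\ell^2\sim2\log(1/q)$. As $\ell\to0$, we have $L\sim\ell^3/3$ and $q(1-\Psi)\to4\varphi(0)^2=2/\pi$.

*Exact front for slow signals* – We rescale $\eta$ and $z$ to unit variance and take $\rho>0$. Then $D_\eta=\gamma$ and $D_z=\theta$. With $V=1-\rho^2$, stationarity gives $\tau_z^{-1}=\theta+\sigma\rho$ and $\sigma V=\rho(\gamma+\theta)$. As is usual in stochastic thermodynamics, we take the steady-state entropy balance to hold without boundary terms.

Let $f=\log p(x|\eta,z)$ and $\bar f=\log p(x|z)$, and define

$$
\mu=\partial_z\bar f,\qquad \nu=\mathbb E[\partial_\eta f\,|\,x,z],\qquad Y=-\langle\mu\nu\rangle .
$$

Since $p(\eta|z)$ is Gaussian, integration over $\eta$ gives

$$
\mathbb E[\eta|x,z]=\rho z+V\nu,\qquad
\mathbb E[\partial_zf|x,z]=\mu-\rho\nu,\qquad
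\mathbb E[v_z|x,z]=\sigma V\nu-\theta\mu .
$$

We use two learning rates [9,10], one for the pair $(\eta,z)$ and one for $z$ alone:

$$
\begin{aligned}
l&=\gamma\langle(\partial_\eta f)^2\rangle+\theta\langle(\partial_zf)^2\rangle=N+\theta\langle\mu^2\rangle+2\theta\rho Y,\\
l_z&=-\langle v_z\mu\rangle=\theta\langle\mu^2\rangle+\rho(\gamma+\theta)Y,
\end{aligned}
$$

where $N=\gamma\langle(\partial_\eta f)^2\rangle+\theta\langle(\partial_zf-\mu)^2\rangle$.

The sensor shifts $v_\eta$ by $-\gamma\partial_\eta f$ and $v_z$ by $-\theta\partial_zf$. Both shifts have zero mean given $(\eta,z)$, so $\dot S_a=\dot S_x+l$.

Let $\bar S_x$ be the rate $\dot S_x$ computed from the marginal $p(x,z)$. The sensor dynamics does not depend on $\eta$, so $\dot S_x-\bar S_x=-\langle v_x\cdot\nabla_x(f-\bar f)\rangle$, and $0\le\bar S_x\le\dot S_x$ by convexity. The balance $\langle v\cdot\nabla(f-\bar f)\rangle=0$ then gives $l_z-l=\dot S_x-\bar S_x$. Hence $l\le l_z\le\dot S_a\le q\theta$, that is,

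$$
N\le\rho(\gamma-\theta)Y,\qquad
\langle\mu^2\rangle\le q-\frac{\rho(\gamma+\theta)}{\theta}Y .
\tag{22}
$$

For $\theta<\gamma$, this forces $Y\ge0$. For $\theta=\gamma$, it forces $N=0$ and thus $Y=0$.

For any constant $b$, the score $\partial_\eta\log p(x|\eta)$ is the mean of $(\partial_\eta+b\partial_z)\log p(x,z|\eta)$ given $(x,\eta)$. Its variance $J_x$ therefore satisfies

$$
J_x\le\langle(\partial_\eta f+b\partial_zf)^2\rangle+\frac{(\rho-b)^2}{V}.
$$

We write $\partial_zf=\mu+(\partial_zf-\mu)$, and apply Cauchy–Schwarz and then Eq. (22):

$$
\begin{aligned}
\langle(\partial_\eta f+b\partial_zf)^2\rangle
&\le b^2\langle\mu^2\rangle-2b(1-b\rho)Y+\Big(\frac1\gamma+\frac{b^2}{\theta}\Big)N\\
&\le b^2q-\Big[2b-\rho\Big(1-\frac\theta\gamma\Big)\Big]Y .
\end{aligned}
$$

Choose $b=\rho/(1+Vq)$. The bracket is nonnegative exactly when $V(\gamma-\theta)q\le\gamma+\theta$, and then $J_x\le\rho^2q/(1+Vq)$. Stam's inequality gives $I_{x\eta}\le\frac12\log(1+J_x)$, which is the upper bound in Eq. (12).

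To approach it, take $\dot x=-k(x-cz)+\sqrt{2k}\,\xi_x$. Then $x$ is the sum of $cz_k$ and an independent standard normal variable, where $\dot z_k=k(z-z_k)$. As $k\to\infty$, we have $z_k\to z$, and Eq. (14) gives $\dot S_a=c^2k\langle(z-z_k)^2\rangle\to c^2\theta$. The squared correlation of $x$ and $\eta$ tends to $\rho^2c^2/(1+c^2)$. Letting $c^2\uparrow q$ gives Eq. (12).
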